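\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremM}{Theorem M}
\newtheorem*{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The lacunary nonlinear Carleson estimate]
{A short proof of the lacunary Carleson estimate for the
nonlinear Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mnatsakanyan proved a weak $L^2$ bound for a lacunary maximal function of
the $SU(1,1)$ nonlinear Fourier transform when the potential has $L^1$ norm
at most $10^{-10}$. We prove it in less than a page from Gr\"onwall's
inequality and Plancherel's theorem. The proof gives a strong $L^2$ bound,
controls the phase, and allows any finite $L^1$ norm. In a separate
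supplement we remove the $L^1$ hypothesis for the modulus.
\end{abstract}

\maketitle

\section{Introduction}

For $f\in L^1(\R)$ and $x\in\R$, put $q(t,x)=\overline{f(t)}e^{2ixt}$.
The nonlinear Fourier transform of $f$, truncated at time $t$, is the
solution of
\begin{equation}\label{ode}
 \partial_t a=q\,\bar b,\qquad \partial_t b=q\,\bar a,\qquad
 a(-\infty,x)=1,\quad b(-\infty,x)=0 .
\end{equation}
It satisfies $|a|^2-|b|^2=1$. The Krein--de Branges function is
$E(t,x)=e^{-itx}u(t,x)$, where $u=a+b$. The main theorem of \cite{M} is the
following.

\begin{theoremM}[Mnatsakanyan]
There is an absolute constant $C$ such that, if $f\in L^1\cap L^2$ and
$\|f\|_1\le10^{-10}$, then for all $\lambda>0$,
\begin{equation}\label{weak}
 \Big|\Big\{x\in\R:\ \sup_{n\in\Z}\big||E(2^n,x)|-1\big|>\lambda\Big\}\Big|
 \le \frac{C}{\lambda^{2}}\,\|f\|_2^2 .
\end{equation}
\end{theoremM}

\subsection*{Previous work}
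The only proof of Theorem M that I know of is the one in \cite{M}, which
builds on ideas of Poltoratski and of Alexis, Mnatsakanyan and Thiele
\cite{AMT}. It compares de Branges reproducing kernels with the sinc kernel
and deduces local approximations of $E$ and of its dual function by pairs of
exponentials. It then relates their coefficients, and concludes with an
oscillation lemma, a covering argument and the nonlinear Plancherel
identity. Whether $10^{-10}$ can be replaced by an arbitrary constant is
left open there.

The background is the nonlinear Carleson conjecture, which asks for a weak
$L^1$ bound on $\sup_t\log|a(t,\cdot)|$ by $C\|f\|_2^2$. Christ and Kiselev
\cite{CK} treated potentials in $L^p$ with $p<2$. Muscalu, Tao and Thiele
\cite{MTT} proved the conjecture in a Cantor group model. Poltoratski
\cite{P} recently gave a non-lacunary estimate for potentials with bounded
dyadic $L^1$ masses. It is restricted to sets where the spectral data are
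regular, and its constant grows as $\lambda\to0$, so it does not contain
\eqref{weak}. Denisov \cite{D2,D3} showed that for general $f\in L^2$ the
maximal function of $\arg a$ is unbounded and $a(t,x)$ can diverge.

\subsection*{What is new}
The main contribution is the short proof, in Section~\ref{proof}, of the
following stronger form of Theorem M.

\begin{theorem}\label{main}
For every $f\in L^1(\R)\cap L^2(\R)$,
\[
 \Big\|\sup_{n\in\Z}|u(2^n,\cdot)-1|\Big\|_2
 \le\sqrt\pi\,\big(4+e^{\|f\|_1}\big)\|f\|_2 .
\]
\end{theorem}

Since $\big||E|-1\big|\le|u-1|$, Chebyshev's inequality gives \eqref{weak}
with $C=\pi(4+e^{\|f\|_1})^2$. This proves Theorem M with $C=80$ and answers
the question left open in \cite{M}.

The idea is that the whole nonlinear part of $u$ is bounded, uniformly in
$t$, by one fixed \emph{average} of partial Fourier integrals. An average,
unlike a supremum, is controlled by Plancherel's theorem. Only the linear
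term needs a maximal inequality, and that inequality is elementary and is
proved below. We use no spectral theory, no complex analysis, no nonlinear
Plancherel identity, no form of Carleson's theorem, and nothing from
\cite{M}.

Section~\ref{supp} is a supplement, and Theorems M and \ref{main} do not
depend on it. It proves the lacunary case of the nonlinear Carleson
conjecture, in strong form and with no $L^1$ hypothesis. To my knowledge
this is also new.

\begin{theorem}\label{free}
There is an absolute constant $C$ such that, for every $f\in L^2(\R)$
supported in $[0,\infty)$,
\[
 \int_\R\sup_{n\in\Z}\log|a(2^n,x)|\,dx\le C\|f\|_2^2 .
\]
In particular, for such $f$ and $0<\lambda\le1$, inequality \eqref{weak}
holds with an absolute constant.
\end{theorem}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $F(t,x)=\int_{-\infty}^tq(s,x)\,ds$. For bounded $m$, Plancherel's
theorem reads
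\begin{equation}\label{pl}
 \Big\|\int_\R m(s)\,q(s,\cdot)\,ds\Big\|_2=\sqrt\pi\,\|mf\|_2 .
\end{equation}

\subsection*{Step 1: the nonlinear part}
By \eqref{ode}, $\partial_tu=q\bar u$. So $R=u-1-F$ vanishes at $t=-\infty$
and satisfies $\partial_tR=q\,(\bar F+\bar R)$. Hence
$\partial_t|R|\le|f||F|+|f||R|$ for almost every $t$, and Gr\"onwall's
inequality gives
\[
 \sup_t|R(t,x)|\le\int_\R W(s)\,|F(s,x)|\,ds,
 \qquad W(s)=|f(s)|\,e^{\int_s^\infty|f|}.
\]
We have $\int W=e^{\|f\|_1}-1$, and $\|F(s,\cdot)\|_2\le\sqrt\pi\|f\|_2$ by
\eqref{pl}. By Minkowski's inequality,
\begin{equation}\label{rem}
 \Big\|\sup_t|R(t,\cdot)|\Big\|_2
 \le\sqrt\pi\,\big(e^{\|f\|_1}-1\big)\|f\|_2 .
\end{equation}

\subsection*{Step 2: the linear part}
This is Kolmogorov's classical comparison of lacunary partial sums with
smooth means \cite{K}. The Poisson kernels $P_y(x)=\frac{y}{\pi(x^2+y^2)}$
satisfy the standard maximal inequality
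\begin{equation}\label{poisson}
 \Big\|\sup_{n\in\Z}|P_{2^{n}}*g|\Big\|_2\le2\|g\|_2 .
\end{equation}
For completeness, here is its proof by the method of Kolmogorov, Seliverstov
and Plessner (see \cite[Ch.~XIII]{Z}). Let $y(x)>0$ be measurable and take
finitely many values. Then $Tg(x)=(P_{y(x)}*g)(x)$ is bounded on $L^2$, and
$TT^*$ has the kernel
\[
 0\le P_{y(x)+y(x')}(x-x')\le P_{y(x)}(x-x')+P_{y(x')}(x-x').
\]
The right side is the kernel of $T+T^*$. So $\|T\|^2\le2\|T\|$, and
\eqref{poisson} follows by monotone convergence.

Take $g=\int_0^\infty q(s,\cdot)\,ds$, so that
$P_y*g=\int_0^\infty e^{-2ys}q(s,\cdot)\,ds$. Then
\[
 F(2^n,\cdot)=F(0,\cdot)+P_{2^{-n-1}}*g+\int_0^\infty m_n(s)q(s,\cdot)\,ds,
\]
where $m_n(s)=\one_{(0,2^n]}(s)-e^{-s/2^n}$. Since
$|m_n(s)|\le\min(s/2^n,2^n/s)$, we have $\sum_n|m_n(s)|^2\le8/3<4$ for
$s>0$. Bound the supremum of the last term by its $\ell^2$ norm in $n$. Then
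\eqref{pl} and \eqref{poisson} give
\begin{equation}\label{lin}
 \Big\|\sup_n|F(2^n,\cdot)|\Big\|_2\le(1+2+2)\sqrt\pi\,\|f\|_2 .
\end{equation}
Since $u-1=F+R$, adding \eqref{rem} and \eqref{lin} proves
Theorem~\ref{main}, and with it Theorem~M. \qed

\section{Remarks}

\subsection*{The exponential rate is sharp}
Let $f=L\one_{[0,1]}$ with $L\ge2$. Iterating $\partial_tu=q\bar u$ gives
\[
 u(1,x)=1+\sum_{j\ge1}L^j\int_{1>s_1>\dots>s_j>0}
 e^{2ix(s_1-s_2+\dots\pm s_j)}\,ds .
\]
The alternating sums lie in $[0,1]$, so $\Re u(1,x)\ge e^L\cos1>e^L/2$ for
$|x|\le1/2$. Taking $\lambda=e^L/4$ shows that the best constant in
\eqref{weak} for $\|f\|_1\le L$ is at least $e^{2L}/(16L^2)$.
Theorem~\ref{main} bounds it by $\pi(4+e^L)^2$.

\subsection*{All times}
Step 1 does not use lacunarity. If one replaces Step 2 by the Carleson--Hunt
inequality $\|\sup_t|F(t,\cdot)|\|_2\le C\|f\|_2$, one obtains
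$\|\sup_t|u(t,\cdot)-1|\|_2\le C'e^{\|f\|_1}\|f\|_2$. Comparison with the
linear transform under an $L^1$ hypothesis was used earlier, for the
Hausdorff--Young inequality, in \cite{KOR}.

\section{Supplement: proof of Theorem \ref{free}}\label{supp}

All implicit constants are absolute. The spectrum of a function is the
support of its Fourier transform, where $e^{i\xi x}$ has frequency $\xi$.

In this section only, we use two classical facts about Krein systems; see
\cite{D1}, or the summary in \cite[\S1]{D2}. If $f\in L^2$ is supported in
$[0,t]$, then $a=a(t,\cdot)$ and $b=b(t,\cdot)$ are entire with $|b|\le|a|$
in the upper half-plane, and
\begin{equation}\label{nlpl}
 \int_\R\log|a|^2\,dx=\pi\|f\|_2^2 .
\end{equation}
Put $r=b/a$. On $\R$ we have $|r|^2\le-\log(1-|r|^2)=\log|a|^2$. So
$\|r\|_2^2\le\pi\|f\|_2^2$, and $r$ lies in the Hardy space $H^2$.
Translating $f$ to the right by $\alpha$ multiplies $r$ by $e^{2i\alpha x}$.
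Thus $r$ has spectrum in $[2\alpha,\infty)$ if $f$ is supported in
$[\alpha,t]$. Note also that, for $|\omega|=1$, replacing $f$ by
$\bar\omega f$ replaces $u$ by $a+\omega b$.

Fix a Schwartz function $K\ge0$ with $\int K=1$ and spectrum in $[-1,1]$,
and put $K_n(x)=2^nK(2^nx)$. The next lemma was suggested by the strong
Szeg\H{o} theorem.

\begin{lemma}
Let $f\in L^2$ be supported in $[0,\infty)$ and let $0<t\le2^n$. If $g$ is
either $\overline{u(t,\cdot)}/u(t,\cdot)$ or $b(t,\cdot)/a(t,\cdot)$, then
\[
 \|g-K_n*g\|_2^2\lesssim2^{-n}\sigma,
 \qquad\text{where }\sigma=\int_0^ts|f(s)|^2\,ds .
\]
\end{lemma}

\begin{proof}
Since $|a|>|b|$, the function $u$ has no real zeros. Let
$p(s,x)=e^{2ixs}\overline{u(s,x)}$. Then $\partial_su=\bar fp$ and
$\partial_sp=2ixp+fu$, so
\[
 \partial_s\big(p(s,x)\overline{p(s,y)}-u(s,x)\overline{u(s,y)}\big)
 =2i(x-y)\,p(s,x)\overline{p(s,y)} .
\]
With $\kappa_s(x)=p(s,x)/u(t,x)$, integration gives the Christoffel--Darboux
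formula
\begin{equation}\label{cd}
 \int_0^t\kappa_s(x)\overline{\kappa_s(y)}\,ds
 =\frac{\kappa_t(x)\overline{\kappa_t(y)}-1}{2i(x-y)} .
\end{equation}
Here $|\kappa_t|=1$, and the Hilbert kernel $1/(x-y)$ has norm $\pi$ on
$L^2$. So the kernel \eqref{cd} has norm at most $\pi$. By duality,
$\|\int_0^t\gamma(s)\kappa_s\,ds\|_2^2\le\pi\|\gamma\|_2^2$ for all
$\gamma\in L^2(0,t)$. Taking $\gamma=\bar f\one_{(s,t)}$, we see that
$\varepsilon_s=1-u(s,\cdot)/u(t,\cdot)$ satisfies
$\|\varepsilon_s\|_2^2\le\pi\int_s^t|f|^2$. Hence
$H=\int_0^t|\varepsilon_s|^2\,ds$ satisfies $\|H\|_1\le\pi\sigma$.

Let $\varphi$ be a smooth branch of $\arg u(t,\cdot)$, so that
$\kappa_t(x)=e^{2i(tx-\varphi(x))}$. Letting $y\to x$ in \eqref{cd} gives
$t-\varphi'=\int_0^t|1-\varepsilon_s|^2\,ds$. Therefore
\[
 |\varphi'|\le2\sqrt{tH}+H .
\]
For $g=\bar u/u$ we have $|g'|=2|\varphi'|$. For $g=r$, let $\varphi_\omega$
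and $H_\omega$ correspond to the potential $\bar\omega f$. Then
$\varphi_\omega'=(\arg a)'+\Im\frac{\omega r'}{1+\omega r}$, so
$r'=2i\int\bar\omega\,\varphi_\omega'\,d\nu(\omega)$, where $\nu$ is
normalized arc length on the unit circle. In this case replace $H$ by
$\int H_\omega\,d\nu(\omega)$. In both cases we obtain
\[
 |g|\le1,\qquad |g'|\le4\sqrt{tH}+2H,\qquad \|H\|_1\le\pi\sigma .
\]
For $h>0$ put $I(x)=\int_x^{x+h}H$. By Cauchy--Schwarz,
\[
 |g(x+h)-g(x)|\le\min\big(2,\,4\sqrt{thI(x)}+2I(x)\big)
 \le\big(4\sqrt{th}+2\big)\sqrt{I(x)} .
\]
As $\int I\le\pi h\sigma$, we get
$\|g(\cdot\pm h)-g\|_2^2\lesssim(1+th)h\sigma$. The lemma follows on
averaging against $K_n$, by Minkowski's inequality.
\end{proof}

By Fatou's lemma we may assume that $f$ has compact support in $(0,\infty)$,
so the sums over blocks below are finite. Let $(a_k,b_k)$ be the transform
of the block $f\one_{(2^k,2^{k+1})}$, and let $c_k$ be the $L^2$ norm of
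that block. Put
\[
 r_k=b_k/a_k,\quad u_k=u(2^k,\cdot),\quad v_k=\bar u_k/u_k,\quad
 w_k=K_k*v_k,\quad D_k=r_kw_k .
\]

\subsection*{Linearization with an integrable error}
Solving $\partial_tu=q\bar u$ across one block gives
$u_{k+1}=a_ku_k+b_k\bar u_k=a_ku_k(1+r_kv_k)$. Comparing power series shows
that $|\log(1+\zeta)-\zeta|\le-\log(1-|\zeta|^2)$ for $|\zeta|<1$. For
$\zeta=r_kv_k$ the right side equals $2\log|a_k|$. Summing over $k<n$, we
obtain
\begin{equation}\label{AB}
 \sup_n\big|\log|u_n|\big|\le A+B,
\end{equation}
where
\[
 A=\sup_n\Big|\sum_{k<n}D_k\Big|,\qquad
 B=\sum_k\big(3\log|a_k|+|r_k|\,|v_k-w_k|\big).
\]
By the lemma,
\[
 \sum_{k\in\Z}\|v_k-w_k\|_2^2
 \lesssim\sum_{k\in\Z}2^{-k}\int_0^{2^k}s|f(s)|^2\,ds\le2\|f\|_2^2 .
\]
Together with \eqref{nlpl}, the bound $\|r_k\|_2\lesssim c_k$ and
Cauchy--Schwarz, this gives $\|B\|_1\lesssim\|f\|_2^2$.

\subsection*{The main term}
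We have $|w_k|\le1$, $|w_k'|\lesssim2^k$ and $\|D_k\|_2\lesssim c_k$. Write
\begin{multline*}
 (D_k-K_n*D_k)(x)=w_k(x)\,(r_k-K_n*r_k)(x)\\
 +\int K_n(h)\,r_k(x-h)\big(w_k(x)-w_k(x-h)\big)\,dh .
\end{multline*}
The last term has $L^2$ norm $\lesssim2^{k-n}c_k$. The lemma, applied to the
$k$th block with $t=2^{k+1}$, therefore gives
\begin{equation}\label{decay}
 \|D_k-K_n*D_k\|_2\lesssim2^{(k-n)/2}c_k\qquad(k<n).
\end{equation}
The spectra of $r_k$ and $w_k$ lie in $[2^{k+1},\infty)$ and $[-2^k,2^k]$,
so the spectrum of $D_k$ lies in $[2^k,\infty)$. Hence, for $k<n$,
\[
 |\langle D_k,D_n\rangle|=|\langle D_k-K_n*D_k,D_n\rangle|
 \lesssim2^{(k-n)/2}c_kc_n ,
\]
and so $D=\sum_kD_k$ satisfies $\|D\|_2\lesssim\|f\|_2$. Also $K_n*D_k=0$
for $k\ge n$, so
\[
 \sum_{k<n}D_k=K_n*D+\sum_{k<n}(D_k-K_n*D_k).
\]
Since $K_n\lesssim P_{2^{-n}}$, the supremum of the first term is controlled
by \eqref{poisson}. Bound the supremum of the second term by its $\ell^2$
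norm in $n$, and use \eqref{decay} and Young's inequality on $\Z$. This
gives $\|A\|_2\lesssim\|f\|_2$.

\subsection*{Conclusion}
Fix $n$ and $x$, and let $\mu=\max_{\omega^4=1}\log|a+\omega b|$, evaluated
at $(2^n,x)$. One of the four values of $\omega$ has
$2\Re(\omega\bar ab)\ge|a||b|\ge|b|$, so $e^{2\mu}\ge|a|^2+|b|$. Thus
\[
 0\le\log|a|\le\mu
 \qquad\text{and}\qquad
 \log|a|\le\tfrac12|b|^2\le\tfrac12(e^{2\mu}-1)^2 ,
\]
whence $\log|a|\lesssim\min(\mu,\mu^2)$. Let $A_\omega,B_\omega$ be the
functions in \eqref{AB} for the potential $\bar\omega f$. Then
\[
 \sup_n\log|a(2^n,\cdot)|\lesssim\sum_{\omega^4=1}(A_\omega^2+B_\omega),
\]
and the right side has integral $\lesssim\|f\|_2^2$.

Finally, $\big||E|-1\big|\le|b|+|a|-1\le2|b|$. By Chebyshev's inequality,
the set in \eqref{weak} has measure $\lesssim\|f\|_2^2/\log(1+\lambda^2/4)$.
For $\lambda\le1$ this is $\lesssim\lambda^{-2}\|f\|_2^2$. \qed

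\end{document}
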